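\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bbc{{\mathbb C}}
\def\bbf{{\mathbb F}}
\def\bbp{{\mathbb P}}
\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\bfa{{\bf a}}
\def\bfk{{\bf k}}
\def\bfw{{\bf w}}
\def\bfL{{\bf L}}
\def\calc{{\mathcal C}}
\def\cald{{\mathcal D}}
\def\cale{{\mathcal E}}
\def\calf{{\mathcal F}}
\def\calj{{\mathcal J}}
\def\call{{\mathcal L}}
\def\calo{{\mathcal O}}
\def\cals{{\mathcal S}}
\DeclareMathOperator{\sign}{sign}

\title[CSC and Einstein Sasaki Metrics on Sphere Bundles]{Constant Scalar Curvature and Einstein Sasaki Metrics on Sphere Bundles}
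\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which odd dimensional sphere bundles over a smooth projective variety $N$ carry constant scalar curvature Sasaki metrics. We prove that, when the fiber has larger dimension than the base, the unit sphere bundle of every complex vector bundle with algebraic K-theory class does so. Nothing is assumed about K\"ahler metrics on $N$, about its fundamental group, or about the positivity or stability of the bundle. In particular, $N\times S^{2d+1}$ is Sasakian if and only if $d\geq\dim_\bbc N$. Over a toric or rational homogeneous variety, a sphere bundle in this range has a constant scalar curvature Sasaki metric if and only if it is almost contact. We also prove that every Fano manifold, K\"ahler-Einstein or not, is the base of linear sphere bundles whose total spaces are Sasaki-Einstein. The metrics are constructed on Brieskorn submanifolds of Yamazaki fiber joins, which are then identified by surgery.
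\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{BTF21} Boyer and T{\o}nnesen-Friedman began a systematic study of Sasakian structures on odd dimensional sphere bundles over a smooth projective variety $N$. Their aim was to decide when such a bundle carries an extremal or a constant scalar curvature (CSC) Sasaki metric. Their tool was the fiber join of Yamazaki \cite{Yam99}, which is the unit sphere bundle in a sum of $d+1$ negative line bundles. The CSC metrics found there and in \cite{BTF23,BHLTF23} are built from a CSC K\"ahler metric on $N$, and the bundle has to be adapted to that metric. This leaves open which sphere bundles over a general $N$ are Sasakian at all, and which of these manifolds have CSC or Einstein Sasaki metrics. The purpose of this paper is to treat these questions when the fiber has larger dimension than the base.

Call a smooth complex vector bundle $V$ over $N$ {\it stably algebraic} if its class in topological K-theory is a difference of classes of holomorphic vector bundles. We write $S(V)$ for its unit sphere bundle.

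\begin{theorem}\label{cscthm}
Let $N$ be a smooth projective variety of complex dimension $n\geq1$, and let $V$ be a stably algebraic bundle of rank $d+1$ over $N$ with $d\geq\max(n,2)$. Then the $S^{2d+1}$ bundle $S(V)$ admits infinitely many inequivalent Sasaki CR structures, each of which carries a CSC Sasaki metric and has contact bundle stably isomorphic to the pullback of $TN\oplus V$. If $c_1(N)+c_1(V)=0$ in $H^2(N,\bbr)$, the metrics can be chosen $\eta$-Einstein.
\end{theorem}

For many sphere bundles this reduces the existence problem to an elementary topological condition. It also shows that the bound $d\geq n$ is sharp.

\begin{corollary}\label{maincor}
Let $N$ be a smooth projective variety of dimension $n\geq 1$.
\begin{enumerate}
\item $N\times S^{2d+1}$ admits a Sasakian structure if and only if $d\geq n$. In that case it admits a CSC Sasaki metric.
\item The manifold underlying any fiber join over $N$ with $d\geq n$ admits a CSC Sasaki metric.
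\item Suppose that every complex vector bundle over $N$ is stably algebraic, as is the case for toric varieties, rational homogeneous varieties, curves, and surfaces with $p_g=0$. Let $M$ be an oriented linear $S^{2d+1}$ bundle over $N$ with $d\geq n$. Then the following are equivalent: $M$ is almost contact; $M$ is Sasakian; $M$ admits a CSC Sasaki metric.
\end{enumerate}
\end{corollary}

For each of the structures in Theorem \ref{cscthm}, the bundle projection is homotopic to a map that is constant on Reeb orbits and transversely holomorphic. We call such a Sasakian structure {\it compatible} with $N$. For compatible structures the hypothesis on $V$ is necessary up to a multiple.

\begin{proposition}\label{converse}
Suppose that an oriented linear $S^{2d+1}$ bundle over $N$ with $d\geq n$ admits a compatible Sasakian structure. Then it is of the form $S(V)$ for a complex vector bundle $V$ such that $V^{\oplus k}$ is stably algebraic for some $k\geq1$.
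\end{proposition}

Our second main result concerns Sasaki-Einstein (SE) metrics. A fiber join can be SE only if the first Chern classes of its $d+1$ positive line bundles add up to $c_1(N)$, see \cite[Section 4.2]{BTF21}. This is impossible as soon as $N$ contains a curve of anticanonical degree at most $d$. The join construction of \cite{BG00} gives SE bundles over a base that is already K\"ahler-Einstein. It turns out that no condition on the Fano base is needed.

\begin{theorem}\label{SEthm}
For each $n\geq1$ there is an integer $d_0$ with the following property. Let $N$ be any Fano manifold of dimension $n$, and let $d\geq d_0$.
\begin{enumerate}
\item If $n+d$ is even, there is a linear $S^{2d+1}$ bundle over $N$ whose total space admits a compatible Sasaki-Einstein structure.
\item If $n+d$ is odd, there is such a bundle whose total space is Sasaki-Einstein after connected sum with a homotopy sphere.
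\end{enumerate}
For $n\geq2$ the number of non-isomorphic bundles so obtained grows doubly exponentially with $d$.
\end{theorem}

Both theorems come from one construction. Inside a fiber join of larger dimension we consider equations $\sum_jf_j(z)x_j^{a_j}=0$, with pairwise coprime exponents and with coefficients that vary over $N$. The solution set $M$ is a Sasaki manifold which maps to $N$. This map need not be a submersion, but all its fibers are homology spheres. The exponents control the first Chern class of the quotient orbifold, and this produces the metrics. Most of the work goes into showing that $M$ is diffeomorphic to the linear bundle $S(V)$.

Several ideas are borrowed. When $N$ is a point, $M$ is one of the spheres of Brieskorn \cite{Bri66} and Hamm \cite{Ham72}. The use of Sylvester's sequence, and of multiplicity bounds together with inversion of adjunction, is due to Boyer, Galicki and Koll\'ar \cite{BGK05}. That a large boundary divisor helps to produce canonical metrics is familiar from the theory of cone metrics \cite{Ber13,AHZ21}. A related use of positivity gives CSC K\"ahler metrics on birational models \cite{SD26}, where the manifold is allowed to change. Our signature computation is a fibered version of the periodicity and quasi-polynomiality in \cite{DuKa75,LST25}. Computations of Arf invariants in the spirit of Appendix \ref{kersect} appear in \cite{Lev66,BM77}.

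\begin{remark}
Our results concern the total space as a smooth manifold. The general fiber of the transversely holomorphic map to $N$ carries a Brieskorn structure, not the weighted round structure required in \cite{BTF21}. We do not decide whether the Sasaki cone of a given fiber join contains a CSC ray. In Theorem \ref{SEthm} the bundle cannot be prescribed in advance by our method.
\end{remark}

\section{Brief Review of Sasaki Geometry}
We refer to \cite{BG08} for background. Let $\cals=(\xi,\eta,\Phi,g)$ be a quasi-regular Sasakian structure on a compact manifold $M^{2q+1}$. Its quotient is a projective orbifold $(X,\Delta)$, and its basic first Chern class is $c_1(\calf_\xi)=-(K_X+\Delta)$. We say that $\cals$ has a property {\it up to isotopy} if the property holds after a change of transverse K\"ahler potential and a transverse scaling. Neither operation changes the Reeb foliation or its transverse holomorphic structure.

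\subsection{Existence Theorems}\label{existsect}
We use three known results.
\begin{enumerate}
\item[(a)] If $c_1(\calf_\xi)$ is negative, the Sasaki cone is a single ray \cite[Chapter 8]{BG08}. If it is a negative multiple of $[d\eta]$, then $\cals$ is $\eta$-Einstein up to isotopy \cite{EKA90}.
\item[(b)] Suppose that $c_1(\calf_\xi)$ is a positive multiple of $[d\eta]$, and that $(X,\Delta+\Gamma)$ is Kawamata log terminal (klt) for every effective $\bbq$-divisor $\Gamma\sim_\bbq-(K_X+\Delta)$. Then $\cals$ is SE up to isotopy. This is the criterion of Demailly and Koll\'ar \cite{DK01}, see \cite[Sections 3 and 4]{BGK05}.
\item[(c)] If the K-energy is bounded below, and tends to infinity with the $d_1$ distance on normalized transverse K\"ahler potentials, then $\cals$ is CSC up to isotopy. This is a case of He's Sasaki version \cite[Theorem 1]{He18} of the theorem of Chen and Cheng \cite{CC21}.
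\end{enumerate}
The following consequence of (c) is an elementary form of a known properness argument, compare \cite{Wei06}.

\begin{lemma}\label{csclem}
Let $\omega$ be a positive constant multiple of $d\eta$. Suppose that $-2\pi c_1(\calf_\xi)=[t\omega+\chi]$, where $t\geq\frac12$ and $\chi$ is a closed basic real $(1,1)$-form with
$$-\epsilon\omega\leq\chi\leq\epsilon\omega,\qquad \epsilon=\frac1{8(q+1)^2}.$$
Then $\cals$ is CSC up to isotopy.
\end{lemma}

\begin{proof}
After scaling, $\omega$ is the transverse K\"ahler form. All integrals are taken over $M$ against $\eta$, and $C$ denotes a constant independent of the potential. Let $\omega_\varphi=\omega+i\partial\bar\partial\varphi>0$ with $\sup\varphi=0$, and put
$$I_j=-\int\varphi\,\omega_\varphi^j\wedge\omega^{q-j},\qquad \cale=\sum_{j=0}^qI_j.$$
Then $0\leq I_0\leq C$, and $I_0\leq\cdots\leq I_q$ by integration by parts. For a closed basic real $(1,1)$-form $\beta$ set
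$$\calj_\beta=\sum_{j=0}^{q-1}\int\varphi\,\beta\wedge\omega_\varphi^j\wedge\omega^{q-1-j}+\frac{q}{q+1}\,\frac{\int\beta\wedge\omega^{q-1}}{\int\omega^q}\,\cale .$$
By Chen's formula \cite[Section 2]{He18}, the K-energy is a positive multiple of the sum of the entropy and $\calj_{-\rho}$, where $\rho$ is the transverse Ricci form of $\omega$. The entropy is nonnegative, and $\calj_{i\partial\bar\partial u}=\int u(\omega_\varphi^q-\omega^q)$ is bounded for fixed $u$. So it suffices to estimate $t\calj_\omega+\calj_\chi$. We have $|\calj_\chi|\leq2\epsilon\cale$, and
$$\calj_\omega=\frac1{q+1}\sum_{j=0}^q(I_q-I_j)\geq\frac{I_q-I_0}{q+1}\geq\frac{\cale}{(q+1)^2}-C.$$
Hence $t\calj_\omega+\calj_\chi\geq\cale/(4(q+1)^2)-C$. The $d_1$ distance from $0$ to the normalization of $\varphi$ is at most $C\cale$, so (c) applies.
\end{proof}

\subsection{Sphere Bundles}
Let $d\geq n=\dim_\bbc N$. Then real bundles of rank $2d+2$ and complex bundles of rank $d+1$ over $N$ are determined by their stable classes, and every stable class occurs. Every $S^{2d+1}$ bundle over $N$ has a section. We use these facts without further comment.

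\section{Brieskorn Submanifolds of Fiber Joins}
\subsection{The Construction}
The surgery argument requires the construction over an arbitrary compact oriented smooth manifold $B$, possibly with boundary. Fix $d\geq2$, $c\geq1$ and $m=c+d+1$. Let $L_1,\ldots,L_m$ be Hermitian line bundles over $B$, put $E=\oplus_jL_j^*$, and let $R$ be a complex vector bundle of rank $c$. Choose pairwise coprime integers $a_1,\ldots,a_m\geq2$ and sections $f_j$ of $R\otimes L_j^{a_j}$. Define a fiber preserving map
\begin{equation}\label{Feqn}
F:E\longrightarrow R,\qquad F(x)=\sum_{j=1}^mf_j\,x_j^{a_j}.
\end{equation}
Put $a=a_1\cdots a_m$ and $w_j=a/a_j$. Let $\bbc^*$ act on $E$ with weights $\bfw=(w_1,\ldots,w_m)$, so that $F$ is homogeneous of degree $a$. The subgroup $\mu_{a_j}\subset S^1$ of $a_j$-th roots of unity acts faithfully on $x_j$ and trivially on the other coordinates. For a set $J$ of indices we write $\mu_J=\prod_{j\in J}\mu_{a_j}\subset S^1$.

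\begin{definition}\label{gendef}
The sections $f_j$ are {\bf generic} if
\begin{enumerate}
\item[(i)] $F$ is transverse to zero outside the zero section of $E$, and the same holds over $\partial B$;
\item[(ii)] for every $z\in B$ and every $i$, the vectors $f_j(z)$ with $j\neq i$ and $a_j$ odd span $R_z$.
\end{enumerate}
In this case $Y$ denotes the complement of the zero section in $F^{-1}(0)$. We put $M=Y\cap S(E)$, and $\pi:M\to B$ denotes the projection.
\end{definition}

Thus $M$ is a compact manifold of dimension $\dim B+2d+1$ with a circle action, and $Y\cong M\times\bbr^+$.

\begin{lemma}\label{genlem}
Suppose that all $a_j$ are odd.
\begin{enumerate}
\item If $\dim B\leq2d+1$, generic sections over $\partial B$ extend to generic sections over $B$.
\item If $B$ is projective with $\dim_\bbc B\leq d$, and the bundles $R\otimes L_j^{a_j}$ are holomorphic and globally generated, then general holomorphic sections are generic.
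\end{enumerate}
\end{lemma}

\begin{proof}
At a point $x\neq0$ the value $F(x)$ can be varied arbitrarily by varying the $f_j$. So (i) follows from the transversality theorem. For (ii), the $c\times(m-1)$ matrices of rank less than $c$ have complex codimension $m-c=d+1$.
\end{proof}

The quotient by $\mu_{a_j}$ replaces $x_j$ by $y_j=x_j^{a_j}$, and $F$ is linear in $y_j$. This gives an observation that we use repeatedly.

\begin{lemma}\label{afflem}
Suppose that the $f_j$ with $j\in J$ span $R$ everywhere, and let $s$ be a section of $R$. Then $\{F=s\}/\mu_J$ is a bundle of affine spaces over the total space of $\oplus_{j\notin J}L_j^*$.
\end{lemma}

\subsection{The Sasaki Case and the Orbifold Quotient}
Now let $B=N$ be projective, let all the data be holomorphic, and let the $L_j$ have positive curvature forms $\omega_j\in2\pi c_1(L_j)$. Then $S(E)$ is a fiber join \cite[Theorem 3.4]{BTF21}. Let $\eta_1$ be the contact form of its regular Sasakian structure. The form $d\eta_1$ is the sum of $\sum_j|x_j|^2\omega_j$ and the fiberwise Fubini-Study form. The weighted circle action is the Reeb flow of
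$$\eta_\bfw=\frac{\eta_1}{\sum_jw_j|x_j|^2}.$$
Since $Y$ is a $\bbc^*$ invariant complex submanifold of $E$, this structure restricts to a quasi-regular Sasakian structure on $M$. The map $\pi$ is transversely holomorphic, and the contact bundle is stably $\pi^*(TN+E-R)$. Put
$$\gamma=c_1(N)+c_1(E)-c_1(R),\qquad t=c-\sum_j\frac1{a_j}.$$
We omit pullbacks from $N$ in the notation for cohomology classes.

\begin{proposition}\label{quotprop}
Let $K$ be the kernel of $(f_j):\oplus_jL_j^{-a_j}\to R$. Let $X=\bbp(K)$ be its bundle of lines, and put $h=c_1(\calo_X(1))$.
\begin{enumerate}
\item The divisors $H_j=\{y_j=0\}$ in $X$ have simple normal crossings, and the quotient orbifold of $M$ is $(X,\Delta)$ with $\Delta=\sum_j(1-\frac1{a_j})H_j$.
\item The form $\omega=a\,d\eta_\bfw$ represents $2\pi h$, and $K_X+\Delta=th-\gamma$.
\item If all $\omega_j$ equal the same form $\omega_N$, then $\omega\geq(\min_ja_j)\,\pi^*\omega_N$.
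\end{enumerate}
\end{proposition}

\begin{proof}
We have $Y/\mu_a=K\setminus0$, and this is the complement of the zero section in $\calo_X(-1)$. So $M/S^1=X$ and $[\omega]=2\pi h$.

Consider a point of $Y$ at which $x_j$ vanishes exactly for $j\in I$. Since $a_j\geq2$, the differential of $F$ does not involve the $dx_j$ with $j\in I$. By (i), the restriction of $F$ to the stratum $\{x_j=0,\ j\in I\}$ is therefore transverse to zero. Hence the $y_j$ with $j\in I$ are part of a local coordinate system on $K\setminus0$, and $Y\to K\setminus0$ extracts their $a_j$-th roots. This proves (1).

The class of $H_j$ is $h-a_jc_1(L_j)$, and
$$K_X=-(d+1)h-c_1(N)-c_1(K),\qquad c_1(K)=-\sum_ja_jc_1(L_j)-c_1(R).$$
Adding $\Delta$ gives (2). Finally, on the contact bundle we have $d\eta_\bfw=d\eta_1/\sum_jw_j|x_j|^2\geq\pi^*\omega_N/\max_jw_j$, which is (3).
\end{proof}

\subsection{Topology of the Projection}
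Return to a general base $B$, and let $\calc$ be the mapping cylinder of $\pi:M\to B$.

\begin{proposition}\label{thomprop}
$(\calc,M)$ is a simple Poincar\'e pair of dimension $\dim B+2d+2$, or a simple Poincar\'e triad if $\partial B\neq\emptyset$. Its homology with any local coefficients on $B$ vanishes below degree $2d+2$.
\end{proposition}

\begin{proof}
We may assume that $B$ is connected. Triangulate $B$ so that $\pi$ is transverse to every simplex $\tau$, and triangulate $M$ so that each $M_\tau=\pi^{-1}(\tau)$ is a subcomplex. Make $\pi$ cellular by a homotopy carried by the simplices. Then $\calc$ is a finite CW complex that collapses onto $B$, and it contains the mapping cylinders $\calc_\tau$ of $M_\tau\to\tau$ as subcomplexes.

Fix a prime $p$. Choose $i$ so that $p$ divides no $a_j$ with $j\neq i$, and let $J$ be the complement of $\{i\}$. By (ii) and Lemma \ref{afflem}, $F^{-1}(0)/\mu_J$ is a complex vector bundle of rank $d+1$ over $B$. So $M/\mu_J$ is an oriented $S^{2d+1}$ bundle. The group $\mu_J$ has order prime to $p$. It lies in the circle, which preserves the fibers of $\pi$, so it acts trivially on the cohomology of the preimage of any subcomplex of $B$. By the transfer, $M\to M/\mu_J$ is a $\bbz_{(p)}$ cohomology equivalence over every subcomplex.

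Since $p$ is arbitrary, $H^{2d+2}(\calc,M;\bbz)$ is infinite cyclic, and a generator $u$ localizes at each prime to a unit multiple of a Thom class. Thus, for every simplex, cup product with $u$ is an isomorphism
$$H^*(\calc_\tau,\calc_{\partial\tau};\bbz)\longrightarrow H^{*+2d+2}(\calc_\tau,\calc_{\partial\tau}\cup M_\tau;\bbz).$$

Now take cellular cochains with coefficients in $\bbz[\pi_1(B)]$, filtered by the skeleta of $B$. Cup product with $u$ is a filtered map $C^*(\calc)\to C^{*+2d+2}(\calc,M)$. On the graded pieces it is a direct sum, indexed by the simplices, of chain equivalences induced from $\bbz$. The Whitehead group of the trivial group vanishes, so this map is a simple equivalence. The same holds over $\partial B$. The vanishing statement follows. Define the fundamental class by $u\cap[\calc]=[B]$, choosing the sign of $u$ so that $\partial[\calc]$ is the fundamental class of the boundary. Simple Poincar\'e duality for $\calc$ then follows from that for $B$.
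\end{proof}

\begin{lemma}\label{pi1lem}
If $B=N$ is projective and the data are holomorphic, then $\pi:M\to N$ is $(2d+1)$-connected.
\end{lemma}

\begin{proof}
By Proposition \ref{thomprop}, $M$ is connected, and it suffices to show that $\pi$ is an isomorphism on fundamental groups. The general fiber of $Y\to N$ is smooth. It is thus a punctured isolated complete intersection singularity of dimension $d+1\geq3$, which is simply connected \cite{Ham71}. By (ii), each $K_z$ contains a vector with all $y_j\neq0$. So each fiber contains a point at which $Y\to N$ is a submersion.

For a dominant morphism of smooth connected varieties with connected general fiber $Y_z$, and with such a point in every fiber, the sequence $\pi_1(Y_z)\to\pi_1(Y)\to\pi_1(N)\to1$ is exact \cite[Lemma 1.5]{Nor83}.
\end{proof}

\section{The Diffeomorphism Type}
We use surgery theory as in \cite{Wal99}, and write $\bfL_k(\Pi)$ for the simple obstruction groups of a group $\Pi$. The group $\bfL_k(1)$ is $\bbz$ for $k\equiv0$ mod $4$, where the obstruction is one eighth of the signature. It is $\bbz_2$ for $k\equiv2$ mod $4$, where the obstruction is the Kervaire invariant.

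\subsection{The Normal Map}
Choose a section $s$ of $R$ such that $F-s$ is transverse to zero, and put $W^\circ=\{F=s\}$. Let $\psi:[0,1]\to[0,1]$ be a smooth function equal to $1$ near $0$ and to $0$ near $1$. For small $\varepsilon>0$ set
$$W=\{x\in E~|~|x|\leq1,\ F(x)=\varepsilon\psi(|x|)s\}.$$
The weighted scaling identifies $W^\circ$ with $\{F=\varepsilon s\}$. Away from the zero section this is a small perturbation of the smooth cone $Y$. So, for closed $B$, Ehresmann's theorem shows that $W$ is a compact manifold with boundary $M$, and that its interior is $\mu_a$ equivariantly diffeomorphic to $W^\circ$.

The normal bundle of $W$ in $E$ is the pullback of $R$. Hence $TW$ is stably the pullback of $TB+E-R$. A collar of $M$, together with the projection to $B$, now gives a degree one normal map
\begin{equation}\label{normalmap}
(W,M)\longrightarrow(\calc,M)
\end{equation}
which is the identity on $M$ and is $\mu_a$ equivariant. We denote its surgery obstruction by
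$$\sigma(B)\in\bfL_{\dim B+2d+2}(\pi_1(B)).$$
If $B$ has a boundary, the same construction gives a normal bordism.

For $\alpha\in\bbz_{\geq0}^{m+c}$ let $B_\alpha=\prod_j\bbc\bbp^{\alpha_j}$. On $B_\alpha$ we take $L_j$ to be $\calo(1)$ from the $j$-th factor, and $R$ to be the sum of the bundles $\calo(1)$ from the last $c$ factors. When $|\alpha|\leq d$ and the $a_j$ are odd, we take the $f_j$ and $s$ to be general holomorphic sections. The following computations are carried out in Appendix \ref{app}.

\begin{proposition}\label{kerprop}
If $B$ is closed and $\dim B+2d+2\equiv2$ mod $4$, the Kervaire invariant of \eqref{normalmap} vanishes.
\end{proposition}

\begin{proposition}\label{signprop}
Let $Q\geq1$, and suppose that $|\alpha|\leq d$ and that $|\alpha|+d+1$ is even. Then $\sigma(B_\alpha)$ is divisible by $Q$ whenever
\begin{equation}\label{expchoice}
a_j=1+s_j\,a_1\cdots a_{j-1},\qquad j=1,\ldots,m,
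\end{equation}
where each $s_j>0$ is even and sufficiently divisible, in terms of $Q$, $\alpha$, $m$, $c$ and $a_1,\ldots,a_{j-1}$.
\end{proposition}

Exponents chosen as in \eqref{expchoice} are odd and pairwise coprime.

\subsection{Identification with the Linear Bundle}
For the rest of this section $B=N$ is projective of dimension $n\leq d$, and the data are holomorphic and generic. Let $V$ be the bundle of rank $d+1$ in the class $E-R$.

\begin{lemma}\label{recoglem}
Suppose that $-\sigma(N)$ is the obstruction of a smooth normal map to $M\times[0,1]$ which is the identity on the boundary. Then $M$ is diffeomorphic to $S(V)$, and $\pi$ is homotopic to the bundle projection.
\end{lemma}

\begin{proof}
Glue that normal map to \eqref{normalmap} along $M$. The result has zero obstruction. Surgery gives a smooth manifold $W'$ with boundary $M$ and a simple homotopy equivalence $W'\to N$ extending $\pi$. The tangent bundle of $W'$ is stably the pullback of $TN\oplus V$.

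Since $\dim W'>4n$, a homotopy inverse can be taken to be an embedding of $N$ in the interior of $W'$. Its normal bundle has rank $2d+2$ and is stably $V$, so it is isomorphic to $V$. Remove an open tubular neighborhood. By Lemma \ref{pi1lem} and general position, what remains has the same fundamental group as each of its boundary components $S(V)$ and $M$. By excision and duality it is an s-cobordism. The s-cobordism theorem finishes the proof.
\end{proof}

Taking the product of a simply connected surgery problem with a closed oriented manifold $Z\to N$ defines a bilinear pairing \cite[Chapter 9]{Wal99}
$$\bfL_k(1)\times\Omega_l(N)\longrightarrow\bfL_{k+l}(\pi_1(N)),\qquad(x,[Z])\mapsto x\cdot[Z].$$
Here $\Omega_*$ denotes oriented bordism.

\begin{lemma}\label{reallem}
There is an integer $Q\geq1$, depending only on $N$ and $V$, with the following property. Let $4k+l=2n+2d+2$ with $l\leq2n$. If $x\in Q\,\bfL_{4k}(1)$ and $[Z]\in\Omega_l(N)$, then $x\cdot[Z]$ is the obstruction of a smooth normal map to $M\times[0,1]$ which is the identity on the boundary.
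\end{lemma}

\begin{proof}
The obstructions of such normal maps form a subgroup, since the maps can be stacked and reflected. Call $v:Z\to N$ {\it adapted} if $TZ$ is stably isomorphic to $v^*(TN\oplus V)$. The bordism groups of adapted manifolds are the stable homotopy groups of a Thom spectrum over $N$. By Serre's finiteness theorem, their fundamental classes span $H_*(N,\bbq)$. Hence there is an integer $Q_1\geq1$ such that $Q_1\Omega_l(N)$, for all $l\leq2n$, lies in the group generated by products of adapted manifolds with projective spaces $\bbc\bbp^{2i}$. Multiplying a surgery problem by $\bbc\bbp^{2i}$ preserves its signature.

Let $Q_2$ be the product of the orders of the groups $bP_{4k}$ with $8\leq4k\leq2n+2d+2$, and put $Q=Q_1Q_2$. It remains to realize $x\cdot[Z]$ when $Z$ is adapted and $x$ is divisible by $Q_2$.

By Lemma \ref{pi1lem} the map $v$ lifts to $M$. Since $l\leq2n\leq 2d$, the lift can be taken to be an embedding in $M\times(0,1)$. Its normal bundle is stably trivial and has rank $4k>l$, so it is trivial. By \cite{KeMi63}, $x$ is the obstruction of a smooth normal map $T\to D^{4k}$ which is the identity on the boundary. Replace the tubular neighborhood $Z\times D^{4k}$ by $Z\times T$. The resulting normal map has obstruction $x\cdot[Z]$.
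\end{proof}

\begin{theorem}\label{diffthm}
Let $N$, $M$ and $V$ be as above.
\begin{enumerate}
\item Suppose that $N$ is simply connected. If $n+d$ is even, then $M$ is diffeomorphic to $S(V)$. If $n+d$ is odd, this holds after connected sum with a homotopy sphere.
\item Let $N$ be arbitrary, and fix the bundles $L_j$ and $R$. If the exponents are chosen successively as in \eqref{expchoice}, with each $s_j$ sufficiently divisible, then $M$ is diffeomorphic to $S(V)$.
\end{enumerate}
In each case $\pi$ is homotopic to the bundle projection.
\end{theorem}

\begin{proof}
(1) If $n+d$ is even, then $\sigma(N)=0$ by Proposition \ref{kerprop}, and Lemma \ref{recoglem} applies. If $n+d$ is odd, take the boundary connected sum of $W$ with a parallelizable manifold that has the opposite signature and is bounded by a homotopy sphere. Then argue as in Lemma \ref{recoglem}.

(2) Put $\mathcal B=BU(1)^m\times BU(c)$. The bundles and the identity map of $N$ define a class in $\Omega_{2n}(\mathcal B\times N)$. The homology of $\mathcal B$ is free and is generated by the fundamental classes of the $B_\alpha$. The Atiyah-Hirzebruch spectral sequence for the homology theory $\Omega_*(\,\cdot\times N)$ then shows that our class is a finite sum
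$$\sum_{|\alpha|\leq n}[B_\alpha\times Z_\alpha],\qquad[Z_\alpha]\in\Omega_{2n-2|\alpha|}(N),$$
with the bundles pulled back from $B_\alpha$. Pull back the sections from $B_\alpha$ as well.

A bordism realizing this equality has dimension $2n+1\leq2d+1$. So by Lemma \ref{genlem} the sections $f_j$ on its boundary extend generically, and $s$ extends by transversality. By Proposition \ref{thomprop} we obtain a normal bordism, and therefore
$$\sigma(N)=\sum_{|\alpha|\leq n}\sigma(B_\alpha)\cdot[Z_\alpha].$$
The terms with $|\alpha|+d+1$ odd vanish by Proposition \ref{kerprop}. The integer $Q$ of Lemma \ref{reallem} does not depend on the exponents, and there are finitely many $\alpha$. So by Proposition \ref{signprop} we can make all the remaining $\sigma(B_\alpha)$ divisible by $Q$. Lemmas \ref{reallem} and \ref{recoglem} now give the result.
\end{proof}

\section{CSC and Einstein Sasaki Metrics}
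\subsection{CSC Metrics and the Proof of Theorem \ref{cscthm}}
Write the class of $V$ as $E_1-E_2$, with $E_1$ and $E_2$ holomorphic. Choose an ample line bundle $A$ and a surjection $(A^*)^{\oplus m}\to E_1$ with kernel $E_3\neq0$. Put $L_j=A$ for all $j$, and $R=E_2\oplus E_3$. Then $V$ has class $E-R$, and $\gamma=c_1(N)+c_1(V)$.

Fix a Hermitian metric on $A$ with curvature $\omega_N>0$. Fix also a closed real $(1,1)$-form $\chi$ on $N$ representing $-2\pi\gamma$, and a constant $C$ with $-C\omega_N\leq\chi\leq C\omega_N$.

Choose the exponents as in Theorem \ref{diffthm}(2). We may take them so large that
\begin{itemize}
\item every $R\otimes A^{a_j}$ is globally generated;
\item $t=c-\sum_j1/a_j\geq\frac12$;
\item $\min_ja_j\geq8C(n+d+1)^2$.
\end{itemize}
By Lemma \ref{genlem} there are generic holomorphic sections $f_j$. By Theorem \ref{diffthm} the resulting Sasaki manifold $M$ is diffeomorphic to $S(V)$, and its contact bundle has the stated stable class.

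By Proposition \ref{quotprop} we have $-2\pi c_1(\calf_\xi)=[t\omega+\pi^*\chi]$, and $\pi^*\chi$ satisfies the bound in Lemma \ref{csclem} with $q=n+d$. So $M$ is CSC up to isotopy. If $\gamma=0$, then $c_1(\calf_\xi)=-th$, and $M$ is $\eta$-Einstein up to isotopy by Section \ref{existsect}(a).

Finally, $t\omega+\pi^*\chi>0$, so the Sasaki cone is a single ray. The CR structure therefore determines the Reeb circle action up to conjugacy. In particular it determines the largest order of an isotropy group in real codimension two, which is $a_m$. Letting $a_m$ tend to infinity gives infinitely many inequivalent CR structures. \hfill$\Box$

\subsection{Sasaki-Einstein Metrics and the Proof of Theorem \ref{SEthm}}\label{SEsect}
Let $N$ be Fano and put $A=K_N^{-1}$. Then $N$ is simply connected. Fano manifolds of dimension $n$ form a bounded family \cite{KMM92}. So there are integers $r,\kappa\geq1$, depending only on $n$, with two properties. The bundle $A^u$ is very ample for all $u\geq r$, and a nonzero section of $A^u$ vanishes to order at most $\kappa u$ at every point. Indeed, intersecting with a general complete intersection curve through the point shows that any $\kappa\geq r^{n-1}c_1(N)^n$ will do.

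Take $c=1$ and $m=d+2$. Let $a_1,\ldots,a_{d+1}$ be the first terms $2,3,7,43,\ldots$ of Sylvester's sequence, so that $a_{j+1}=a_1\cdots a_j+1$ for $j\leq d$. Put $P=a_1\cdots a_{d+1}$ and $a_m=P-1$. Then the $a_j$ are pairwise coprime, and
$$P=a_{d+1}(a_{d+1}-1),\qquad\sum_{j<m}\frac1{a_j}=1-\frac1P.$$
Let $b\geq1$ be an integer such that
\begin{equation}\label{bcond}
2\kappa(b+1)\leq a_{d+1}-2,\qquad P-1-b\geq r.
\end{equation}
Since $a_{d+1}>2^{2^{d-1}}$, such integers exist for all $d$ beyond some $d_0(n)\geq\max(n,2)$. Their number grows doubly exponentially with $d$. Set
$$L_j=A^{bP/a_j}\quad(j<m),\qquad L_m=A^{b+1},\qquad R=A^{-bP}.$$
For $j<m$ the bundle $R\otimes L_j^{a_j}$ is trivial, and we take $f_j=1$. We take $f_m=f$ to be a section of $R\otimes L_m^{a_m}=A^{P-1-b}$ that is transverse to zero. The equation is then
\begin{equation}\label{sylveqn}
x_1^2+x_2^3+x_3^7+\cdots+x_{d+1}^{a_{d+1}}+f(z)\,x_m^{P-1}=0.
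\end{equation}
Condition (i) holds because $df\neq0$ along $\{f=0\}$. Condition (ii) holds because $f_2=f_3=1$. We compute
$$\gamma=\bigl(1-b(P-1)-(b+1)+bP\bigr)c_1(N)=0,\qquad t=\frac1P-\frac1{P-1}.$$
So by Proposition \ref{quotprop},
$$-(K_X+\Delta)=\delta h,\qquad\delta=\frac1{P(P-1)}.$$

\begin{proposition}\label{kltprop}
The pair $(X,\Delta+\Gamma)$ is klt for every effective $\bbq$-divisor $\Gamma\sim_\bbq\delta h$.
\end{proposition}

\begin{proof}
Eliminating $y_1$ gives
$$X=\bbp\bigl((A^{-bP})^{\oplus d}\oplus A^{-(b+1)(P-1)}\bigr),\qquad H_m=\bbp\bigl((A^{-bP})^{\oplus d}\bigr).$$
Put $U=(b+1)P$. On either variety, consider a nonzero section of $\calo(k)\otimes A^l$ with $k,l\geq0$. It is a form of degree $k$ in the fiber coordinates, and its coefficients are sections of powers $A^u$ with $u\leq kU+l$. Expand the coefficients in local coordinates on $N$. Some monomial of degree at most $\kappa(kU+l)$ then appears multiplied by a nonzero form of degree $k$. So the section has multiplicity at most $k+\kappa(kU+l)$ at every point.

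Consequently, for rational $0\leq\lambda\leq\delta$ and $0\leq\nu\leq\lambda U$, an effective $\bbq$-divisor of class $(\delta-\lambda)h+\nu A$ on $X$ or on $H_m$ has multiplicity at most
\begin{equation}\label{multbound}
\delta(1+\kappa U)\leq\frac{2\kappa(b+1)}{P-1}<\frac1{a_{d+1}}.
\end{equation}
The last inequality follows from \eqref{bcond}.

We use the following remark. On a smooth variety, let $\Delta'$ be a simple normal crossing boundary with coefficients at most $1-1/e$, and let $\Gamma'\geq0$ have multiplicity less than $1/e$ everywhere. Then $\Delta'+\Gamma'$ is klt. Indeed, it is at most $(1-\frac1e)\lceil\Delta'\rceil+\frac1e(e\Gamma')$, which is a convex combination of a log canonical boundary and a klt one.

Let $\Delta'=\sum_{j<m}(1-\frac1{a_j})H_j$. The remark with $e=a_{d+1}$ shows that $(X,\Delta+\Gamma)$ is klt outside $H_m$.

Now write $\Gamma=\lambda H_m+\Gamma'$, where $\Gamma'$ does not contain $H_m$. Restriction to a general fiber of $X\to N$ gives $\lambda\leq\delta$. The class of $\Gamma'$ is $(\delta-\lambda)h+\lambda(b+1)(P-1)A$, so \eqref{multbound} applies to $\Gamma'|_{H_m}$. By the remark, $(H_m,(\Delta'+\Gamma')|_{H_m})$ is klt. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(X,H_m+\Delta'+\Gamma')$ is purely log terminal near $H_m$. The coefficient of $H_m$ in $\Delta+\Gamma$ is at most $1-\frac1{P-1}+\delta<1$. So $(X,\Delta+\Gamma)$ is klt near $H_m$ as well.
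\end{proof}

By Section \ref{existsect}(b), $M$ is SE up to isotopy. Theorem \ref{diffthm}(1) identifies $M$ with $S(V_b)$, up to a homotopy sphere if $n+d$ is odd, where $V_b$ has class $E-R$. The first Pontrjagin class of this bundle is, rationally,
\begin{equation}\label{p1eqn}
p_1(V_b)=\Bigl((b+1)^2-b^2P^2\bigl(1-\sum_{j<m}a_j^{-2}\bigr)\Bigr)c_1(N)^2.
\end{equation}
The coefficient is strictly decreasing in $b$. So for $n\geq2$ the bundles $V_b$ are pairwise non-isomorphic. This proves Theorem \ref{SEthm}. \hfill$\Box$

\section{Applications}
\subsection{Proof of Corollary \ref{maincor}}
Suppose first that $n=d=1$. There are two oriented linear $S^3$ bundles over a Riemann surface. Both are fiber joins, and both have CSC Sasaki metrics by \cite[Theorem 4.5]{BTF21}. In all other cases with $d\geq n$, Theorem \ref{cscthm} applies. This gives (2) and the existence statement in (1).

On a compact Sasaki manifold of dimension $2q+1$, the Betti number $b_k$ is even for odd $k\leq q$, see \cite[Chapter 7]{BG08}. If $d<n$, then $2d+1\leq n+d$, while $b_{2d+1}(N\times S^{2d+1})=b_{2d+1}(N)+1$ is odd. This completes the proof of (1).

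For (3), let $M$ be the sphere bundle of a real vector bundle $V_\bbr$, and suppose that $M$ is almost contact. Then $TM\oplus\bbr$ has a complex structure. Pulling back by a section shows that $TN\oplus V_\bbr$ is complex. So $V_\bbr$ is stably complex, and hence underlies a complex bundle of rank $d+1$. This bundle is stably algebraic by hypothesis, so $M$ has a CSC Sasaki metric. The other implications are clear.

It remains to check the listed examples. Varieties with an algebraic cell decomposition satisfy the hypothesis, because the structure sheaves of the closures of the cells generate $K^0(N)$. For curves and surfaces, $K^0(N)$ is generated by line bundles and the class of a point. If $H^2(N,\calo)=0$, every line bundle is holomorphic. \hfill$\Box$

\subsection{Proof of Proposition \ref{converse}}
Let $\pi:M\to N$ be the transversely holomorphic map. It is invariant under the closure of the Reeb flow. After moving the Reeb field within that torus, we may assume that the structure is quasi-regular. Then $\pi$ descends to a morphism $p:X\to N$ from a projective orbifold of dimension $n+d$. Let $e\in H^2(X,\bbq)$ be the ample Euler class of $M\to X$. Pulling back the contact bundle $\cald$ by a section, we find as above that $M=S(V)$, where the pullback of $\cald$ is stably $TN\oplus V$.

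By the hard Lefschetz theorem and the Gysin sequence, for $j\leq n$ we have
$$H^{2j}(X,\bbq)/eH^{2j-2}(X,\bbq)\cong H^{2j}(M,\bbq)\cong H^{2j}(N,\bbq).$$
So the Chern character of the orbifold tangent bundle can be written as
$$ch_j(TX)=\sum_{i=0}^jp^*\beta_i\cdot e^i,\qquad\beta_0=ch_j(TN\oplus V).$$
The classes $\theta_l=p_*(e^{d+l})$ are rational combinations of algebraic cycles. The map $p$ is surjective, because it is injective on $H^{2n}$, and so $\theta_0>0$. The classes
$$p_*\bigl(ch_j(TX)\cdot e^{d-i}\bigr)=\beta_i\theta_0+\beta_{i+1}\theta_1+\cdots+\beta_j\theta_{j-i}$$
are algebraic as well. By descending induction on $i$, all the $\beta_i$ are algebraic. Hence $ch(V)$ is a rational combination of Chern characters of holomorphic bundles. Since $ch$ is injective on $K^0(N)$ modulo torsion, a positive multiple of $V$ is stably algebraic. \hfill$\Box$

\subsection{$N$ is a del Pezzo Surface}
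The constants in Theorem \ref{SEthm} are easy to make explicit in low dimensions.

\begin{example}
Let $N$ be a del Pezzo surface of degree at least $3$. This includes the blow-ups of $\bbc\bbp^2$ at one and two points, which are not K\"ahler-Einstein. In Section \ref{SEsect} we may take $r=1$ and $\kappa=9$. For $d=4$ we have $a_5=1807$, and \eqref{bcond} holds for $1\leq b\leq99$. We obtain $99$ linear $S^9$ bundles over $N$ with Sasaki-Einstein total spaces. By \eqref{p1eqn}, the first Pontrjagin classes of these $13$-manifolds have different absolute values in $H^4\cong\bbz$. So they are pairwise non-diffeomorphic.
\end{example}

\appendix
\section{The Simply Connected Obstructions}\label{app}
\subsection{The Kervaire Invariant}\label{kersect}
We prove Proposition \ref{kerprop}. Write $\dim W=2k$ with $k$ odd. Let $G$ be the product of the groups $\mu_{a_j}$ with $a_j$ odd. It is cyclic of odd order. Let $G_i\subset G$ be the product of those factors with $j\neq i$. For $\bbf=\bbq$ or $\bbf_2$, let $K_*(\bbf)$ be the kernel of the surjection $H_*(W,\bbf)\to H_*(B,\bbf)$. By (ii) and Lemma \ref{afflem}, $W^\circ/G_i$ is homotopy equivalent to $B$. Hence, by the transfer,
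\begin{equation}\label{noinv}
K_*(\bbf)^{G_i}=0\qquad\text{for every $i$.}
\end{equation}

The Kervaire invariant is the Arf invariant of Browder's nonsingular quadratic form $\phi$ on $K_k(\bbf_2)$, see \cite[Chapter III]{Bro72}. The group $G$ acts on the normal map \eqref{normalmap}, bundle data included, so it preserves $\phi$. The algebra $\bbf_2[G]$ is semisimple.

\begin{lemma}
Let $\phi$ be a nonsingular invariant quadratic form on a finite $\bbf_2[G]$ module $H$ with $H^G=0$. Then its Arf invariant equals the length of $H$ mod $2$.
\end{lemma}

\begin{proof}
We use induction on the length. Let $S\subset H$ be irreducible. The associated bilinear form is either zero or nonsingular on $S$.

In the first case $\phi|_S$ is an invariant linear form, so it vanishes. Passing to $S^\perp/S$ preserves the Arf invariant and lowers the length by two.

In the second case $S$ splits off orthogonally, and it suffices to show that its Arf invariant is $1$. Let $\dim S=2l$. The image of $G$ is cyclic of some order $e>1$ and acts freely on $S\setminus0$, and $2l$ is the order of $2$ mod $e$. If the Arf invariant were $0$, then $\phi$ would take the value $1$ on exactly $2^{l-1}(2^l-1)$ vectors. So $e$ would divide $2^l-1$, a contradiction.
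\end{proof}

By Poincar\'e duality, $K_j(\bbf_2)$ and $K_{2k-j}(\bbf_2)$ have the same length. So the Kervaire invariant is the parity of the length of the virtual module $\sum_j(-1)^jK_j(\bbf_2)$. This virtual module is the reduction mod $2$ of $\sum_j(-1)^jK_j(\bbq)$.

The irreducible rational representations of $G$ are the cyclotomic fields $\bbq(\zeta_e)$ with $e$ dividing $|G|$. If $e$ is $1$ or a prime power, some $G_i$ acts trivially on $\bbq(\zeta_e)$, and so it does not occur, by \eqref{noinv}. Otherwise $e$ has two distinct odd prime factors, and $(\bbz/e)^*$ maps onto $\bbz_2\times\bbz_2$. The reduction of $\bbq(\zeta_e)$ has length equal to the index of the cyclic subgroup generated by $2$ in $(\bbz/e)^*$, which is therefore even. So the Kervaire invariant vanishes. \hfill$\Box$

\subsection{The Signature}
We prove Proposition \ref{signprop}. Let $B=B_\alpha$ and $\ell_j=c_1(L_j)$. The manifold $W^\circ$ has complex dimension $|\alpha|+d+1>2|\alpha|$. So $B$ has no homology in the middle dimension of $W$, and $8\sigma(B)=\sign W$.

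Consider the $\bbc\bbp^{d+1}$ bundle over $B$ given by
$$Z=\Bigl\{\sum_jf_jy_j=sy_0\Bigr\}\subset\bbp\bigl(\calo\oplus\textstyle\bigoplus_jL_j^{-a_j}\bigr),$$
and put $h=c_1(\calo_Z(1))$. By Bertini's theorem, the divisors $H_j=\{y_j=0\}$ for $0\leq j\leq m$ have simple normal crossings. Their classes are $h$ for $j=0$ and $h-a_j\ell_j$ for $j\geq1$. We have $W^\circ/\mu_a=Z\setminus H_0$. Let $\overline W$ be the normalization of $Z$ in $W^\circ$. It is a cyclic cover branched along $\sum_jH_j$, so it has only quotient singularities.

Index the characters of $\mu_a$ by the monomials $x^\bfk$ with $0\leq k_j<a_j$. Put
$$\tau(\bfk)=\Bigl\lceil\sum_j\frac{k_j}{a_j}\Bigr\rceil,\qquad I(\bfk)=\{j~|~k_j\neq0\}.$$
Let $\call_\bfk^{-1}$ be the corresponding eigensheaf in the direct image of $\calo_{\overline W}$. Then $c_1(\call_\bfk)=\sum_{j\geq0}\theta_j[H_j]$, where $\theta_j=k_j/a_j$ for $j\geq1$ and $0\leq\theta_0<1$. The degree of $\call_\bfk$ on a fiber is an integer, so $\theta_0=\tau(\bfk)-\sum_jk_j/a_j$. Thus
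$$c_1(\call_\bfk)=\tau(\bfk)h-\sum_jk_j\ell_j.$$

Since the $a_j$ are pairwise coprime, $\theta_0\neq0$ for all $\bfk\neq0$. So the cover is totally ramified along $H_0$, and $\mu_a$ acts trivially on $\overline W\setminus W^\circ$. The non-invariant parts of the intersection forms of $W$ and $\overline W$ therefore agree. The invariant part is zero for $W$, since $Z\setminus H_0\simeq B$, and for $\overline W$ it is the form of $Z$. Hence $\sign W=\sign\overline W-\sign Z$.

Hodge theory on the projective orbifold $\overline W$ gives $\sign\overline W=\sum_p\chi(\overline W,\widetilde\Omega^p)$, where $\widetilde\Omega^p$ is the sheaf of reflexive $p$-forms \cite{Ste77}. For $\bfk\neq0$, the corresponding eigensheaf of its direct image is $\Omega_Z^p(\log D_\bfk)\otimes\call_\bfk^{-1}$, where $D_\bfk=H_0+\sum_{j\in I(\bfk)}H_j$. Outside the singular locus of the branch divisor this is \cite[Lemma 3.16]{EV92}, and both sheaves are reflexive. We obtain
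$$\sign W=\sum_{\bfk\neq0}\sum_p\chi\bigl(Z,\Omega_Z^p(\log D_\bfk)\otimes\call_\bfk^{-1}\bigr).$$

Now apply the Riemann-Roch theorem. The Chern classes of $TZ$ and the classes $[H_j]$ are polynomials in $h$, the $a_j\ell_j$, and the Chern classes of $B$ and $R$. The direct images on $B$ of the powers of $h$ are the Segre classes of $\sum_jL_j^{-a_j}-R$, which are polynomial in the $a_j$. So there are polynomials $P_I$ with rational coefficients, depending only on $\alpha$, $m$, $c$ and $I$, such that $\sign W=\Psi(\bfa)$, where
$$\Psi(\bfa)=\sum_{\bfk\neq0}P_{I(\bfk)}\bigl(\bfa,\bfk,\tau(\bfk)\bigr).$$
This expression makes sense for all positive integers $a_j$, and $\Psi(1,\ldots,1)=0$.

Fix $a_1,\ldots,a_{j-1}$, and let $b$ be their product. We claim that
\begin{equation}\label{psipoly}
\Psi(a_1,\ldots,a_{j-1},1+s_jb,1,\ldots,1)
\end{equation}
is a polynomial function of the integer $s_j\geq0$, with rational coefficients. Fix $k_1,\ldots,k_{j-1}$, and write $\sum_{i<j}k_i/a_i=u-v/b$ with integers $u$ and $0\leq v<b$. The inequality $k_j/(1+s_jb)\leq v/b$ is equivalent to $k_j\leq s_jv$. So $\tau(\bfk)=u$ for $0\leq k_j\leq s_jv$, and $\tau(\bfk)=u+1$ for $s_jv<k_j\leq s_jb$. The sum over $k_j$ thus consists of the term with $k_j=0$, if it is present, and of the sums of two polynomials over the ranges $1\leq k_j\leq s_jv$ and $s_jv<k_j\leq s_jb$. Each of these is a polynomial in $s_j\geq0$. This proves the claim.

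When $s_j$ is sufficiently divisible, \eqref{psipoly} therefore differs from its value at $s_j=0$ by an element of $8Q\bbz$. Applying this for $j=1,\ldots,m$ in turn gives $\Psi(\bfa)\in8Q\bbz$. \hfill$\Box$

\begin{thebibliography}{BHLTF23}

\bibitem[AHZ21]{AHZ21}
T. Aoi, Y. Hashimoto, and K. Zheng, \emph{On uniform log K-stability for constant scalar curvature K\"ahler cone metrics}, arXiv:2110.02518.

\bibitem[Ber13]{Ber13}
R.~J. Berman, \emph{A thermodynamical formalism for Monge-Amp\`ere equations, Moser-Trudinger inequalities and K\"ahler-Einstein metrics}, Adv. Math. \textbf{248} (2013), 1254--1297.

\bibitem[BG00]{BG00}
C.~P. Boyer and K. Galicki, \emph{On Sasakian-Einstein geometry}, Internat. J. Math. \textbf{11} (2000), 873--909.

\bibitem[BG08]{BG08}
C.~P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[BGK05]{BGK05}
C.~P. Boyer, K. Galicki, and J. Koll\'ar, \emph{Einstein metrics on spheres}, Ann. of Math. \textbf{162} (2005), 557--580.

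\bibitem[BHLTF23]{BHLTF23}
C.~P. Boyer, H. Huang, E. Legendre, and C.~W. T{\o}nnesen-Friedman, \emph{Existence and non-existence of constant scalar curvature and extremal Sasaki metrics}, Math. Z. \textbf{304} (2023), arXiv:2210.12203.

\bibitem[BM77]{BM77}
G.~W. Brumfiel and R.~J. Milgram, \emph{Normal maps, covering spaces, and quadratic functions}, Duke Math. J. \textbf{44} (1977), 663--694.

\bibitem[Bri66]{Bri66}
E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

\bibitem[Bro72]{Bro72}
W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem[BTF21]{BTF21}
C.~P. Boyer and C.~W. T{\o}nnesen-Friedman, \emph{Sasakian geometry on sphere bundles}, Differential Geom. Appl. \textbf{77} (2021), arXiv:2007.10236.

\bibitem[BTF23]{BTF23}
C.~P. Boyer and C.~W. T{\o}nnesen-Friedman, \emph{Sasakian geometry on sphere bundles II: constant scalar curvature}, arXiv:2309.05544.

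\bibitem[CC21]{CC21}
X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): existence results}, J. Amer. Math. Soc. \textbf{34} (2021), 937--1009.

\bibitem[DK75]{DuKa75}
A. Durfee and L. Kauffman, \emph{Periodicity of branched cyclic covers}, Math. Ann. \textbf{218} (1975), 157--174.

\bibitem[DK01]{DK01}
J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 525--556.

\bibitem[EKA90]{EKA90}
A. El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. \textbf{73} (1990), 57--106.

\bibitem[EV92]{EV92}
H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[Ham71]{Ham71}
H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

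\bibitem[Ham72]{Ham72}
H. Hamm, \emph{Exotische Sph\"aren als Umgebungsr\"ander in speziellen komplexen R\"aumen}, Math. Ann. \textbf{197} (1972), 44--56.

\bibitem[He18]{He18}
W. He, \emph{Scalar curvature and properness on Sasaki manifolds}, arXiv:1802.03841.

\bibitem[KM63]{KeMi63}
M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem[KM98]{KM98}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KMM92]{KMM92}
J. Koll\'ar, Y. Miyaoka, and S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[Lev66]{Lev66}
J. Levine, \emph{Polynomial invariants of knots of codimension two}, Ann. of Math. \textbf{84} (1966), 537--554.

\bibitem[LST25]{LST25}
Y. Liu, T. Sano, and L. Tasin, \emph{Infinitely many families of Sasaki-Einstein metrics on spheres}, J. Differential Geom. \textbf{130} (2025).

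\bibitem[Nor83]{Nor83}
M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem[SD26]{SD26}
Z. Sj\"ostr\"om Dyrefelt, \emph{CscK metrics on birational models of projective varieties}, arXiv:2608.03572.

\bibitem[Ste77]{Ste77}
J.~H.~M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, pp.~525--563.

\bibitem[Wal99]{Wal99}
C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second ed., Amer. Math. Soc., 1999.

\bibitem[Wei06]{Wei06}
B. Weinkove, \emph{On the J-flow in higher dimensions and the lower boundedness of the Mabuchi energy}, J. Differential Geom. \textbf{73} (2006), 351--358.

\bibitem[Yam99]{Yam99}
T. Yamazaki, \emph{A construction of K-contact manifolds by a fiber join}, Tohoku Math. J. \textbf{51} (1999), 433--446.

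\end{thebibliography}
\end{document}
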